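\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{ques}[equation]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mn}{\mathbb{M}_n}
\newcommand{\pd}{\mathbb{P}^d}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Irreducible points of generic free algebraic sets
\footnote{MSC 14A22, 16S15, 16G99. Key Words: free algebraic sets, Nullstellensatz, irreducible representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract:
Consider $k$ generic non-commuting polynomials in more than $k$ variables, other than one quadratic in two variables. We prove that every polynomial outside the ideal they generate is invertible at one of their irreducible matrix zeros, and that a polynomial with trace zero on these zeros is a sum of commutators modulo the ideal. We also show that, for a generic equation $p(X,Y)=0$ of degree at least three and for large $n$, the $n$-by-$n$ solutions have dimension at least $(1+c)n^2$ with $c>0$, while the commuting ones have dimension $n^2$.

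\section{Introduction}
\label{seca}

Write $\pd$ for the algebra of complex polynomials in $d$ non-commuting variables, and $\mn$ for the algebra of complex $n$-by-$n$ matrices. Fix integers $m_1,\dots,m_k\geq 2$. By a {\em system} we mean a $k$-tuple $p=(p_1,\dots,p_k)$ of elements of $\pd$ with $\deg p_l\leq m_l$. Its solutions form the free algebraic set
\[
Z_p \ =\ \bigcup_{n\geq 1} Z_p(n),\qquad Z_p(n)\ =\ \{a\in\mn^d : p(a)=0\}.
\]

How non-commutative is this set? Agler and McCarthy \cite[Section 9]{am16} studied the tightest case that is not overdetermined, $k=d-1$. They deduced from their implicit function theorem that a solution of $p(X,Y)=0$ commutes whenever the derivative in $Y$ has full rank there. For $p=aX^2+bXY+cYX$ with generic coefficients, they found that the commuting and the non-commuting solutions both have dimension $n^2$.

This paper concerns the solutions that the implicit function theorem does not reach. We shall show that, as soon as one goes beyond a single quadratic in two variables, they are plentiful enough to recover the whole quotient algebra. Following \cite{am16}, call $a\in\mn^d$ {\em broad} if it generates $\mn$ as a unital algebra; by Burnside's theorem, this is the same as being irreducible. The derivative $Dp(a):\mn^d\to\mn^k$ has {\em full rank} if it is onto.

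\begin{defin}
A system $p$ is {\em generic} if the coefficients of all the words of length at most $m_l$ in $p_l$, for $1\leq l\leq k$, are algebraically independent over $\Q$. It is a {\em conic} if $d=2$, $k=1$ and $m_1=2$.
\end{defin}

The non-generic systems lie in a countable union of hypersurfaces. Let $(p)$ be the two-sided ideal generated by $p_1,\dots,p_k$. Let $(p)_D$ be the span of the products $up_lv$, where $u,v$ are words whose lengths satisfy $|u|+m_l+|v|\leq D$. Our main result is the following.

\begin{theorem}
\label{thma1}
Let $p$ be a generic system with $1\leq k\leq d-1$, not a conic. Let $f\in\pd$ have degree at most $D$, where $D\geq 1$.

(i) If $f\notin (p)_D$, then for every $n\geq\max(2D,8)$ there is a broad point $a\in Z_p(n)$ at which $Dp(a)$ has full rank and $f(a)$ is invertible.

(ii) If $\tr f(a)=0$ at every broad point $a \in Z_p(n)$ with $n\leq D$, then $f$ is an element of $(p)_D$ plus a sum of commutators.
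\end{theorem}

\begin{cor}
\label{cora1}
Let $p$ be as in Theorem~\ref{thma1}. Then $Z_p$ has broad points of every size, and the polynomials that vanish at all of them are exactly the elements of $(p)$. The algebra $\pd/(p)$ has no zero divisors, and is a subdirect product of full matrix algebras.
\end{cor}

When there are no equations, part (i) corresponds to Amitsur's theorem that a non-zero free polynomial takes invertible values \cite[Section 3.2]{row80}, and part (ii) to the description of polynomials with zero trace as sums of commutators \cite{bk09}.

Once equations are imposed, even the weaker assertion that $(p)$ is the vanishing ideal of $Z_p$ can fail: $xy-yx-1$ generates a proper ideal and has no matrix zeros. Indeed, it follows from work of Bridson and Wilton \cite{bw15} that no algorithm decides whether a polynomial vanishes on a free algebraic set. Amitsur's Nullstellensatz \cite{ami57} treats one matrix size at a time, modulo polynomial identities. The weaker assertion was proved for homogeneous ideals by Salomon, Shalit and Shamovich \cite{sss18}, and for a class of rationally resolvable ideals by Klep, Vinnikov and Vol\v{c}i\v{c} \cite{kvv17}; see the survey \cite{vol24}. The first result uses nilpotent solutions, and the second a rational parametrization, and neither is available here. A group-theoretic relative of Corollary~\ref{cora1} is the theorem of Sapir and \v{S}pakulov\'a \cite{ss11} that almost all one-relator groups on at least three generators are residually finite.

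Our second result is that the balance between commuting and non-commuting solutions seen in \cite{am16} does not persist in higher degree.

\begin{theorem}
\label{thma2}
Let $p$ be a generic system with $k=d-1$, not a conic. The commuting tuples in $Z_p(n)$ form a set of dimension $n^2$, whereas
\[
\dim Z_p(n)\ \geq\ n^2+\lfloor n/9\rfloor^2-64 .
\]
\end{theorem}

So a count of equations and unknowns gives the wrong leading term. For comparison, Lu \cite{lu26} found an excess linear in $n$ for $XY=qYX$, with $q$ a root of unity.

Both theorems are proved by reducing $p$ modulo a valuation of $\C$. For Theorem~\ref{thma1} we reduce to a system equivalent to the single equation $x^\rho y=yx$, the relation of a Baumslag--Solitar group \cite{bs62}. Its solutions come from periodic orbits of $z\mapsto z^\rho$, and we analyze them in Section~\ref{secc}. In Section~\ref{secd} we lift them to solutions of $p$. This also applies to explicit systems with integer coefficients (Example~\ref{exd1}). Theorem~\ref{thma2} is proved in Section~\ref{sece}. In Section~\ref{secf} we show that Theorem~\ref{thma1} fails for conics and for $k\geq d$, and state what we have not been able to settle.

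\section{Background material}
\label{secb}

A {\em valuation ring of $\C$} is a subring $\OO$ that contains $z$ or $1/z$ for every non-zero $z\in\C$. It has a unique maximal ideal $\mm$. We write $\kappa=\OO/\mm$, and use a bar for reduction modulo $\mm$. Every non-zero vector in $\C^N$ has a scalar multiple in $\OO^N$ whose reduction is non-zero.

Chevalley's theorem \cite[Theorem 10.2]{mat86} says that if $R$ is a subring of $\C$ and $\mathfrak p$ is a prime ideal of $R$, then some valuation ring $\OO\supseteq R$ satisfies $\mm\cap R=\mathfrak p$.

\begin{lem}
\label{lemb1}
Let $p$ be generic, and let $q$ be any system with rational coefficients, for the same $d$ and $m_1,\dots,m_k$. There is a valuation ring $\OO$, with $\kappa$ of characteristic $0$, such that $p$ has coefficients in $\OO$ and $\bar p=q$.
\end{lem}
\begin{proof}
The coefficients of $p$ generate a polynomial ring $R$ over $\Q$. Apply Chevalley's theorem to the kernel of the homomorphism $R\to\Q$ that sends $p$ to $q$.
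\end{proof}

A valuation ring is integrally closed, so every monic polynomial over $\OO$ splits into linear factors over $\OO$. Hence $\kappa$ is algebraically closed and $\OO$ is Henselian. We can therefore use the following implicit function theorem.

\begin{lem}[Hensel]
\label{lemb2}
Let $F$ be an $s$-tuple of polynomials over $\OO$ in $N$ commuting variables. If $z\in\kappa^N$ is a zero of $\bar F$ at which the Jacobian matrix has rank $s$, then $z$ is the reduction of a zero of $F$ in $\OO^N$.
\end{lem}

For $N=s$ this is \cite[Theorem I.4.2]{mil80}. The general case follows by fixing lifts of $N-s$ suitable coordinates.

We use the terms broad and full rank for matrices over $\kappa$ as well.

\begin{lem}
\label{lemb3}
Let $p$ have coefficients in $\OO$, and let $\alpha$ be a broad zero of $\bar p$ over $\kappa$, of size $n$, at which $D\bar p$ has full rank. Then $\alpha=\bar a$ for a broad point $a\in Z_p(n)$ at which $Dp$ has full rank.
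\end{lem}
\begin{proof}
Apply Lemma~\ref{lemb2} to the $kn^2$ entries of $p$. Broadness and full rank are each witnessed by a non-zero determinant, and an element of $\OO$ with non-zero reduction is non-zero.
\end{proof}

Finally, we recall the difference quotient at scalar points $a,b\in\C^d$. For a word $w=x_{i_1}\cdots x_{i_m}$, let $\Delta w(a,b)$ be the row vector with $i^{\rm th}$ entry
\[
\sum_{t\,:\,i_t=i} a_{i_1}\cdots a_{i_{t-1}}\, b_{i_{t+1}}\cdots b_{i_m}.
\]
Extending linearly, we get a $k$-by-$d$ matrix $\Delta p(a,b)$. The matrix $\Delta p(a,a)$ is the ordinary Jacobian, and telescoping gives
\begin{equation}
\label{eqb1}
\Delta p(a,b)\,(a-b)\ =\ p(a)-p(b).
\end{equation}

\section{A model system}
\label{secc}

In this section $k=d-1$, and the variables are called $x,y_1,\dots,y_k$. Put
\[
s_l\ =\ \sum_{i<l}(m_i-1),\qquad \rho\ =\ s_{k+1}\ =\ \sum_{i=1}^k (m_i-1).
\]
We assume that $\rho\geq2$, which excludes only conics. The {\em model system} $\beta$ is
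\begin{equation}
\label{eqc1}
\beta_l\ =\ x^{m_l-1}y_l-y_{l+1}\quad (l<k),\qquad \beta_k\ =\ x^{m_k-1}y_k-y_1x .
\end{equation}
We work over an algebraically closed field $\kappa$ such that
\begin{equation}
\label{eqc2}
\rho^n\neq 1\ \text{ in }\kappa,\qquad \text{for all } n\geq 1.
\end{equation}
This holds if the characteristic is $0$ or divides $\rho$.

\subsection{Model points}

By \eqref{eqc2}, the polynomial $z^{\rho^n}-z$ has $\rho^n$ distinct roots in $\kappa$. For $n\geq 2$, the number of roots whose period under $z\mapsto z^\rho$ is less than $n$ is at most
\[
\sum_{1\leq r\leq n/2}\rho^r\ \leq\ \rho^n/2 .
\]
So for every $n\geq 1$ there are at least $\rho^n/(2n)$ cycles of length exactly $n$.

Let $(\zeta_i)_{i\in\Z/n}$ be such a cycle, with $\zeta_{i+1}=\zeta_i^\rho$. Let $S$ be the permutation matrix with ones in the positions $(i,i+1)$, and let $\tau\in\kappa$ be non-zero. Define
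\begin{equation}
\label{eqc3}
X=\diag(\zeta_i),\qquad U=\tau S,\qquad Y_l=X^{s_l}U .
\end{equation}
Then $UX=X^\rho U$. A {\em model point} is either one of these tuples $(X,Y_1,\dots,Y_k)$, or a scalar point $(z,0,\dots,0)$ with $z^\rho\neq z$.

These are the familiar monomial representations of the Baumslag--Solitar relation; similar cyclic solutions appear in \cite{lu26}. Periodic points were used to separate the elements of mapping tori by Borisov and Sapir \cite{bs05}.

\begin{lem}
\label{lemc1}
Every model point is a broad zero of $\beta$ at which $D\beta$ has full rank.
\end{lem}
\begin{proof}
Substitution shows that it is a zero. In \eqref{eqc3}, $X$ generates the diagonal matrices, and these together with $Y_1=\tau S$ generate all matrices. Scalar points are always broad.

Let
\[
\gamma\ =\ x^\rho y_1-y_1x\ =\ \sum_{l=1}^k x^{\rho-s_{l+1}}\beta_l .
\]
The coefficient of $\beta_k$ here is $1$, so at a zero of $\beta$ we may replace $\beta_k$ by $\gamma$ without changing the rank of the derivative. Whatever the increments of $x$ and $y_1$, the derivatives of $\beta_1,\dots,\beta_{k-1}$ can be given arbitrary values by choosing the increments of $y_2,\dots,y_k$ in turn. It therefore suffices to show that $D\gamma$ is onto. At a scalar point $(z,0,\dots,0)$ this holds because $\partial\gamma/\partial y_1=z^\rho-z$.

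At \eqref{eqc3}, the derivative of $\gamma$ in $y_1$ multiplies the $(i,j)$ entry by $\zeta_{i+1}-\zeta_j$. Its range consists of all matrices that vanish in the positions $(i,i+1)$. The derivative in $x$, in the direction $\diag(h_i)$, has $(i,i+1)$ entry
\[
\tau\,(\rho\,\zeta_i^{\rho-1}h_i-h_{i+1}).
\]
These $n$ linear forms in $h$ are independent unless $\prod_i \rho\,\zeta_i^{\rho-1}=1$. The product equals $\rho^n\zeta_0^{\rho^n-1}$, which is $\rho^n$ or $0$. By \eqref{eqc2} it is not $1$.
\end{proof}

\subsection{Normal words}

Call the words $x^iy_l$, for $0\leq i\leq m_l-2$ and $1\leq l\leq k$, {\em digits}, and write $w_{s_l+i}=x^iy_l$. The digits are then $w_0,\dots,w_{\rho-1}$, and $w_r$ takes the value $X^rU$ at \eqref{eqc3}.

A word is {\em normal} if it contains none of the words $x^{m_l-1}y_l$. Each normal word can be written uniquely as
\[
W\ =\ w_{r_0}w_{r_1}\cdots w_{r_{j-1}}\,x^c,\qquad j,c\geq 0 .
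\]
Its value at \eqref{eqc3} is
\begin{equation}
\label{eqc4}
X^{e(W)}U^j,\qquad e(W)\ =\ r_0+r_1\rho+\dots+r_{j-1}\rho^{j-1}+c\rho^j .
\end{equation}
The pair $(j,e(W))$ determines $W$. If $|W|\leq D$, then $j+c\leq D$, and so
\begin{equation}
\label{eqc5}
e(W)\ <\ (c+1)\rho^j\ \leq\ \rho^D .
\end{equation}

Choose one representative from each class of non-empty strings of digits under cyclic rotation. We shall call the resulting words {\em necklaces}.

\begin{lem}
\label{lemc2}
Modulo $(\beta)_D$, every word of length at most $D$ is congruent to a normal word of length at most $D$. Modulo $(\beta)_D$ and the commutators $uv-vu$ of words with $|u|+|v|\leq D$, it is congruent to a power of $x$ or a necklace, of length at most $D$.
\end{lem}
\begin{proof}
If the word is not normal, replace a subword $x^{m_l-1}y_l$ by $y_{l+1}$ when $l<k$, and by $y_1x$ when $l=k$. This shortens the word, unless $l=k$ and $m_k=2$. In that case $k\geq2$, since $\rho\geq 2$; the length is unchanged and the number of occurrences of $y_k$ drops. So the process stops.

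For the second statement, suppose the word is not a power of $x$. Before each step, rotate it so that it ends in some $y_l$. Rotation changes neither the length nor the number of occurrences of $y_k$. So this process also stops, at a normal word that ends in some $y_l$. That word is a string of digits, and a last rotation makes it a necklace.
\end{proof}

\subsection{Determinants and traces}

\begin{lem}
\label{lemc3}
Let $g_1,\dots,g_r$ be non-zero linear combinations, over $\kappa$, of normal words of length at most $D$. If $2^{n-D}\geq 2rn$, there is a model point of size $n$ at which all the $g_i$ are invertible.
\end{lem}
\begin{proof}
By \eqref{eqc4} and \eqref{eqc5}, the value of $g_i$ at \eqref{eqc3} is
\[
\sum_{j=0}^{J_i}\tau^j\varphi_{ij}(X)S^j ,
\]
where the $\varphi_{ij}$ are polynomials of degree less than $\rho^D$ that depend only on $g_i$, and $\psi_i=\varphi_{iJ_i}$ is not zero. Altogether $\psi_1,\dots,\psi_r$ have fewer than $r\rho^D$ roots. There are at least $\rho^n/(2n)\geq r\rho^D$ cycles of length $n$, and they are disjoint, so one of them contains none of these roots.

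For this cycle, $\det g_i$ is a polynomial in $\tau$ in which $\tau^{nJ_i}$ has the non-zero coefficient $\pm\det\psi_i(X)$. So all but finitely many $\tau$ will do.
\end{proof}

\begin{lem}
\label{lemc4}
Let $D\geq 1$, and let $g$ be a linear combination, over $\kappa$, of powers of $x$ and necklaces, all of length at most $D$. If $\tr g=0$ at every model point of size at most $D$, then $g=0$.
\end{lem}
\begin{proof}
Necklaces vanish at the points $(z,0,\dots,0)$, so no power of $x$ occurs in $g$. Write $g=\sum c_WW$, a sum over necklaces.

Fix $1\leq j\leq D$, and let $N_j$ be the set of necklaces with $j$ digits. Let $\zeta$ be a root of $z^{\rho^j}-z$. It lies on a cycle whose length $n$ divides $j$. At the corresponding points \eqref{eqc3}, $\tr g$ is a polynomial in $\tau$ that vanishes identically. Take its coefficient of $\tau^j$, and multiply by $j/n$. Since $S^j$ is the identity, we get
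\[
\sum_{W\in N_j}c_W\sum_{i=0}^{j-1}\zeta^{\rho^i e(W)}\ =\ 0 .
\]
Let $\sigma W$ be obtained by moving the last digit of $W$ to the front. As $\zeta^{\rho^j}=\zeta$, we have $\zeta^{\rho\, e(W)}=\zeta^{e(\sigma W)}$. So the polynomial
\[
\sum_{W\in N_j}c_W\sum_{i=0}^{j-1}z^{e(\sigma^iW)}
\]
has $\rho^j$ distinct roots. Its degree is less than $\rho^j$, so it is zero. Its coefficient of $z^{e(W)}$ is $\nu(W)c_W$, where $\nu(W)$ is the number of $i\in\{0,\dots,j-1\}$ with $\sigma^iW=W$. In characteristic $0$ this proves the lemma.

In characteristic $\ell>0$, it shows that every $W$ with $c_W\neq0$ is an $\ell^{\rm th}$ power $V_W^\ell$ of a string of digits. Since $\tr(A^\ell)=(\tr A)^\ell$ for matrices over $\kappa$, we have
\[
\tr g\ =\ \Big(\tr\sum c_W^{1/\ell}\,V_W\Big)^\ell .
\]
The strings $V_W$ are rotations of distinct necklaces. Induction on the degree of $g$ now shows that every $c_W$ is zero.
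\end{proof}

\section{Lifting the model points}
\label{secd}

\begin{theorem}
\label{thmd1}
Let $k=d-1$ and $\rho\geq2$. Let $\OO$ be a valuation ring of $\C$ whose residue field satisfies \eqref{eqc2}, and let $p$ be a system with coefficients in $\OO$ such that $\bar p=\beta$. Then $Z_p$ has broad points of every size, and the following hold for every $D\geq 1$.

(i) Suppose $f_1,\dots,f_r\in\pd$ have degree at most $D$, and none lies in $(p)_D$. If $2^{n-D}\geq 2rn$, there is a broad point $a\in Z_p(n)$ at which $Dp(a)$ has full rank and every $f_i(a)$ is invertible.

(ii) Suppose $f \in \pd$ has degree at most $D$, and $\tr f=0$ at every broad point of $Z_p$ of size at most $D$. Then $f$ is an element of $(p)_D$ plus a sum of commutators.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemc1} and \ref{lemb3}, every model point is the reduction of a broad point of $Z_p$ at which $Dp$ has full rank. This gives broad points of every size.

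(i) Let $F$ be the free $\OO$-module on the words of length at most $D$. Let $E\subseteq F$ be the submodule generated by the normal words of length at most $D$ and the products $up_lv$ with $|u|+m_l+|v|\leq D$. Lemma~\ref{lemc2} says that $E+\mm F=F$. As $F$ is finitely generated, Nakayama's lemma gives $E=F$.

Hence each $f_i$ is congruent modulo $(p)_D$ to a complex linear combination $g_i$ of normal words of length at most $D$. By hypothesis $g_i\neq0$. After multiplying $f_i$ by a non-zero scalar, we may assume that $g_i$ has coefficients in $\OO$ and $\bar g_i\neq 0$.

Lemma~\ref{lemc3} provides a model point $\alpha$ of size $n$ at which every $\bar g_i$ is invertible. Lift it to $a\in Z_p(n)$ as above. Then $f_i(a)=g_i(a)$, and the reduction of $\det g_i(a)$ is $\det\bar g_i(\alpha)\neq0$.

(ii) Apply Nakayama's lemma in the same way, now with the second statement of Lemma~\ref{lemc2}. Modulo $(p)_D$ and commutators, $f$ is congruent to a linear combination $g$ of powers of $x$ and necklaces, of length at most $D$. On $Z_p$ we have $\tr f=\tr g$.

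Suppose $g\neq0$, and scale so that $\bar g$ is defined and non-zero. By Lemma~\ref{lemc4}, $\tr\bar g(\alpha)\neq0$ for some model point $\alpha$ of size at most $D$. Then $\tr f\neq0$ at a broad lift of $\alpha$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma1} and Corollary~\ref{cora1}]
We claim that all the conclusions of Theorem~\ref{thmd1} hold for $p$. If $k=d-1$, this follows from Lemma~\ref{lemb1} with $q=\beta$.

If $k<d-1$, fix $D$, and extend $p$ to a generic system $p'$ of $d-1$ polynomials, giving the new ones degree greater than $\max(D,2)$. Then $(p')_D=(p)_D$ and $Z_{p'}\subseteq Z_p$, and $Dp$ has full rank wherever $Dp'$ does. So the claim for $p'$ implies the claim for $p$.

If $n\geq\max(2D,8)$, then $2^{n-D}\geq2^{n/2}\geq 2n$. Taking $r=1$ proves Theorem~\ref{thma1}. In particular, $(p)$ is the intersection of the kernels of the surjections $\pd\to\mn$ given by the broad points of $Z_p$. Finally, if $f_1,f_2\notin(p)$, the case $r=2$ gives a point of $Z_p$ at which $f_1f_2$ is invertible, so $f_1f_2\notin(p)$.
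\end{proof}

\begin{example}
\label{exd1}
Theorem~\ref{thmd1} also covers many systems that are not generic. Let $k=d-1$ and $\rho\geq 2$.

(a) Let $\ell$ be a prime that divides $\rho$. By Chevalley's theorem for $\ell\Z\subset\Z$, Theorem~\ref{thmd1} applies to every system with integer coefficients that is congruent to $\beta$ modulo $\ell$. For instance, it applies to
\[
x^2y-yx+2g(x,y)
\]
for every $g$ of degree at most $3$ with integer coefficients.

(b) Let $g$ be any system, and let $K$ be the field generated by its coefficients. If $\lambda$ is transcendental over $K$, apply Chevalley's theorem to the ideal generated by $\lambda^{-1}$ in $K[\lambda^{-1}]$. Then $\beta+\lambda^{-1}g$ reduces to $\beta$. So the conclusions hold for $g+\lambda\beta$, for all but countably many $\lambda\in\C$.
\end{example}

\section{The dimension of a free algebraic set}
\label{sece}

Throughout this section $k=d-1$. Call an ordered pair $(a,b)$ of distinct points of $Z_p(1)$ {\em linked} if $\Delta p(a,b)$ has rank less than $k$. For one equation in two variables, this is the extension relation studied by J{\o}ndrup, Laudal and Sletsj{\o}e \cite{jls04}. The quadratic form in the next lemma is the Tits form from the theory of quivers \cite{bgp73}.

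\begin{lem}
\label{leme1}
Let $A$ and $B$ be disjoint finite subsets of $Z_p(1)$, and let $L\subseteq A\times B$ consist of linked pairs. Let $n=\sum_{c\in A\cup B}n_c$, with integers $n_c\geq0$. Then
\[
\dim Z_p(n)\ \geq\ n^2-\sum_{c\in A\cup B}n_c^2+\sum_{(a,b)\in L}n_an_b .
\]
\end{lem}
\begin{proof}
Choose a linear functional $\lambda$ on $\C^d$ that is one-to-one on $A\cup B$. For $(a,b)\in L$ the kernel of $\Delta p(a,b)$ has dimension at least $2$, so it contains a vector $h_{ab}\neq0$ with $\lambda(h_{ab})=0$.

Take a decomposition $\C^n=\bigoplus V_c$ with $\dim V_c=n_c$, and let $P_c$ be the corresponding projections. For $(a,b)\in L$, take a matrix $T_{ab}$ with $T_{ab}=P_aT_{ab}P_b$. These choices form a variety whose dimension is the right-hand side of the asserted inequality. Define the $d$-tuple
\[
X\ =\ \sum_c c\,P_c+\sum_{(a,b)\in L}h_{ab}\,T_{ab}.
\]
Since $A\cap B=\emptyset$, a product of $P$'s and $T$'s vanishes if it has two factors of the second kind. Therefore
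\[
p(X)\ =\ \sum_c p(c)P_c+\sum_{(a,b)\in L}\big(\Delta p(a,b)h_{ab}\big)T_{ab}\ =\ 0 .
\]
The spaces $V_c$ are the eigenspaces of $\lambda(X)=\sum\lambda(c)P_c$, and $P_aXP_b=h_{ab}T_{ab}$. So $X$ determines all the choices.
\end{proof}

\begin{lem}
\label{leme2}
Let $p$ be generic.

(i) If $k\geq2$, there are distinct points $a,b^{(1)},\dots,b^{(5)}$ such that every pair $(a,b^{(j)})$ is linked.

(ii) If $k=1$ and $m_1\geq3$, there are distinct points $a,a',a'',b^{(1)},\dots,b^{(4)}$ such that the pairs $(a,b^{(j)})$, $(a',b^{(1)})$ and $(a'',b^{(1)})$ are all linked.
\end{lem}
\begin{proof}
(i) Choose a non-zero rational number $c$ such that $t^5+t^3+t-c$ has simple roots. By Lemma~\ref{lemb1}, we can arrange that $\bar p=q$, where
\begin{align*}
q_1&=(x_1-c)+x_2x_1+x_3x_2,\\
q_2&=(x_1-c)x_1+x_2^2+x_3^2,\\
q_l&=x_{l+1}\qquad(l\geq3).
\end{align*}
Let $\alpha=(c,0,\dots,0)$, a zero of $q$. The rows of $\Delta q(\alpha,b)$ are
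\[
(1,b_1,b_2,0,\dots,0),\qquad (b_1,b_2,b_3,0,\dots,0),
\]
and the last $d-3$ standard basis vectors. At $b=\alpha$ they are independent, so Lemma~\ref{lemb2} lifts $\alpha$ to a point $a\in Z_p(1)$.

Now impose $d$ equations on $b$. Require that $p_l(b)=0$ for $l\neq2$, and that the two $k$-by-$k$ minors of $\Delta p(a,b)$ obtained by deleting the third or the second column vanish. These equations reduce to
\[
q_1(b)=0,\qquad b_4=\dots=b_d=0,\qquad b_2=b_1^2,\qquad b_3=b_1b_2 .
\]
The solutions are the five points $(t,t^2,t^3,0,\dots,0)$ with $t^5+t^3+t=c$. None of them is $\alpha$. The Jacobian is invertible at each, because the roots are simple, so each lifts to a solution $b$ over $\OO$.

At such a lift, the minor of $\Delta p(a,b)$ obtained by deleting the second row and the second and third columns has reduction $1$. The two minors that border it vanish. So the second row is a linear combination of the others. By \eqref{eqb1}, $p_2(b)=0$ too, and $(a,b)$ is linked.

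(ii) This time arrange that $\bar p=q=x_1^3+x_2^3-2$, so that
\[
\Delta q(a,b)\ =\ (a_1^2+a_1b_1+b_1^2,\ a_2^2+a_2b_2+b_2^2).
\]
Consider two points whose coordinates are cube roots of unity, and which differ in both coordinates. At such a pair $\Delta q$ vanishes, and its Jacobian with respect to either point is invertible. By Lemma~\ref{lemb2}, once one point has been lifted to $Z_p(1)$, the other has a lift that makes $\Delta p$ vanish. This lift is in $Z_p(1)$ by \eqref{eqb1}.

Let $\omega\in\kappa$ be a primitive cube root of unity. The gradient of $q$ at $(1,1)$ is not zero, so this point lifts to some $a\in Z_p(1)$. From $a$ we obtain lifts $b^{(j)}$ of the four points $(\omega^{\pm1},\omega^{\pm1})$, numbered so that $b^{(1)}$ lifts $(\omega,\omega)$. From $b^{(1)}$ we obtain lifts $a',a''$ of $(1,\omega^2)$ and $(\omega^2,1)$. The seven points have distinct reductions.
\end{proof}

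\begin{proof}[Proof of Theorem~\ref{thma2}]
We apply Lemma~\ref{leme1} to the points of Lemma~\ref{leme2}. In case (i), give $a$ multiplicity $2s$ and the other points multiplicity $s$. The total is $7s$, and
\[
\sum_L n_an_b-\sum_c n_c^2\ =\ 10s^2-9s^2\ =\ s^2 .
\]
In case (ii), give $a$ and $b^{(1)}$ multiplicity $2s$ and the other points multiplicity $s$. The total is $9s$, and the same expression equals $14s^2-13s^2=s^2$.

Take $s=\lfloor n/7\rfloor$ or $s=\lfloor n/9\rfloor$ respectively. The set $Z_p(1)$ is non-empty and is cut out by $d-1$ equations, so it is infinite. Assign the remainder, which is at most $8$, to one further point. This gives the lower bound.

The constant terms of $p$ are algebraically independent over the other coefficients. By generic smoothness, $0$ is a regular value of $p:\C^d\to\C^{d-1}$. So the commutative ring $R=\C[x_1,\dots,x_d]/(p)$ is the coordinate ring of a smooth curve, and is a finite product of Dedekind domains.

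A commuting solution is an $R$-module structure on $\C^n$. Up to isomorphism, it is determined by its support on the curve and a partition at each point of the support. If the support has $t$ points, the commutant has dimension at least $t$, so the similarity orbit has dimension at most $n^2-t$. The support depends on $t$ parameters, and there are finitely many choices of partitions. Hence the commuting solutions have dimension at most $n^2$. Equality is attained when $t=n$.
\end{proof}

\section{The excluded cases}
\label{secf}

\begin{example}
Theorem~\ref{thma1} fails for conics. An affine change of variables removes the squares and the linear terms from a generic conic, and brings it to the form
\[
XY-qYX\ =\ 1,
\]
where $q$ is neither $0$ nor a root of unity. For any solution, the matrix $C=XY-YX=(q-1)YX+1$ satisfies $XC=qCX$ and $CY=qYC$.

If $C$ were invertible, $X$ would be similar to $qX$ and $Y$ to $qY$, so both would be nilpotent. Take $v\neq0$ with $Xv=0$. Then
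\[
XY^jv\ =\ (1+q+\dots+q^{j-1})\,Y^{j-1}v ,
\]
so $Y^jv\neq0$ for every $j$, a contradiction. Thus $xy-yx$ is singular at every solution.

However, $xy-yx$ is not in the ideal. The equation is satisfied by the non-commuting operators on $\C[z]$ given by $Yz^j=z^{j+1}$ and $Xz^j=(1+\dots+q^{j-1})z^{j-1}$.
\end{example}

\begin{example}
The bound $k\leq d-1$ cannot be raised. Let $k\geq d$ and $n\geq2$, and suppose that every $m_l\geq n^2$. At a broad point $a \in \mn^d$ the words of length at most $n^2$ span $\mn$, so $p(a)=0$ imposes $kn^2$ independent linear conditions on $p$. The pairs $(p,a)$ with $a$ broad and $p(a)=0$ therefore form a variety whose dimension is at most that of the space of systems. Its non-empty fibers over that space contain similarity orbits, of dimension $n^2-1>0$. So its image lies in a proper subvariety defined over $\Q$, and a generic system has no broad solution of size $n$.
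\end{example}

That argument needs the degrees to grow with $n$. Our methods construct solutions, and do not give a list of all of them, so they leave the following two questions open.

\begin{ques}
Fix the degrees, and let $k\geq d$. Can a generic system have a broad solution of some size $n>1$?
\end{ques}

\begin{ques}
Let $p(x,y)$ be generic of degree at least $3$. Do the broad points of $Z_p(n)$ have dimension exactly $n^2$ for every $n$? The points given by Theorem~\ref{thma1} lie on components of this dimension, since the derivative has full rank there.
\end{ques}

\end{document}
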